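\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathrm{C}}
\newcommand{\HHH}{\mathrm{H}}

\title[Maruyama's class and the Euler class]{Maruyama's class and the Euler class of foliated sphere bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Maruyama extended Tsuboi's theorem on the Calabi invariant of the disk to higher dimensions, by showing that a cohomology class related to McDuff's secondary class transgresses to the Euler class of foliated sphere bundles.
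  We give a short proof of his theorem.
  The transgressing cochain is the difference between an integral over the manifold and a sum of integrals over simplices in its boundary, and its coboundary is computed by Stokes' formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n \geq 2$, and write $e \in \HHH^n(B\Diff_0(S^{n-1})^{\delta})$ for the Euler class of the universal foliated $S^{n-1}$-bundle.
Throughout, diffeomorphisms are $C^\infty$, cohomology has real coefficients, the subscript $0$ indicates the identity component, and the superscript $\delta$ indicates the discrete topology.
By work of Mitsumatsu and Hurder (\cite{Mit92}, \cite{HM94}), the class $e$ vanishes for a sphere bundle that bounds a foliated ball bundle with volume-preserving holonomy.
This leads one to look for a class that transgresses to $e$.

We use Borel's notion of transgression \cite[Section 9]{Bor55}, expressed in group cochains.
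Given homomorphisms $K \xrightarrow{j} G \xrightarrow{r} Q$ with trivial composite, we say that $c \in \HHH^{n-1}(BK^\delta)$ \emph{transgresses to} $y \in \HHH^n(BQ^\delta)$ when some $(n-1)$-cochain $u$ of $G$ and some $n$-cocycle $v$ of $Q$ satisfy
\[
  [j^*u] = c, \qquad \delta u = r^*v, \qquad [v] = y.
\]
For area-preserving diffeomorphisms of the disk, Tsuboi \cite{Tsu00} found that the Calabi invariant transgresses to a non-zero multiple of $e$ (see also \cite{Bow11} and \cite{Mor16}), and he raised the problem of higher dimensions.

Maruyama \cite{Mar24} solved this problem in the following setting, which we keep for the whole paper.
The manifold $M$ is compact, connected and $n$-dimensional, and it is oriented by a volume form $\omega$.
Its boundary $S = \partial M$ is diffeomorphic to $S^{n-1}$, and $\HHH^l(M,\partial M) = 0$ for $0 < l < n$.
The three groups are
\[
  K = \Diff_{\omega,0}(M,\partial M), \qquad G = \Diff_{\omega,0}(M), \qquad Q = \Diff_0(S).
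\]
Thus the elements of $G$ preserve $\omega$, and those of $K$ also fix $S$ pointwise.
The map $j$ is the inclusion and $r$ is the restriction to $S$.

Maruyama defined a class $c(M) \in \HHH^{n-1}(BK^\delta)$, which we recall in Section \ref{sec:cocycle}.
It generalizes the Calabi invariant, and he showed separately that it pulls back to McDuff's secondary class \cite{McD83}.
Our purpose is to give a simpler proof of his main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Mar24}}]\label{thm:main}
  The class $c(M)$ transgresses to $-\vol(M)^2 \cdot e$.
\end{theorem}

The class $c(M)$ is obtained from a zig-zag of iterated primitives of $\omega$, indexed by tuples in $K$.
The main work in \cite{Mar24} is to build such a zig-zag for $G$, correcting it at each stage so that its boundary values depend only on the boundary values of the diffeomorphisms.
The zig-zag then descends to $Q$.
The resulting cocycle is identified with a multiple of $e$ by comparing the spectral sequence of a double complex with the Serre spectral sequence.

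Here we extend the zig-zag from $K$ to $G$ by \emph{arbitrary} primitives.
The error caused by these choices is cancelled by integrating the same zig-zag over a partial section of the sphere bundle.
What remains is the obstruction cocycle of that section, which represents the Euler class by definition.
So the correction procedure, the descent to $Q$ and the spectral sequences are all unnecessary.
No result of \cite{Mar24} is used, and the parity of $n$ plays no role.

Pairing a zig-zag of forms with a family of chains is an old device, found in Weil's proof of the de Rham theorem \cite{Wei52}.
Losik and Michor \cite{LM06} used zig-zags to construct cocycles on groups preserving an exact form.
The closest precedent for Lemma \ref{lem:stokes} below is \cite[Section 2]{Mar20}, where Maruyama pairs a zig-zag of singular cochains with equivariant chains and uses the same Leibniz rule to compare Euler cocycles.
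Our contribution is the observation that this pairing gives the transgressing cochain directly, with no boundary condition on the extended zig-zag.

\section{Preliminaries}

\subsection{Group cochains}
For a group $\Gamma$ and a left $\Gamma$-module $A$, let $\CCC^p(\Gamma;A)$ be the set of equivariant maps $\Gamma^{p+1} \to A$, with coboundary
\[
  \delta\alpha(g_0,\dots,g_{p+1}) = \sum_{i=0}^{p+1} (-1)^i \alpha(g_0,\dots,\widehat{g_i},\dots,g_{p+1}).
\]
A cochain is determined by its values on the tuples $(1,g_1,\dots,g_p)$, and these values can be prescribed freely.
For the trivial module $\RR$ we write $\CCC^*(\Gamma)$; this complex computes $\HHH^*(B\Gamma^\delta)$.

Diffeomorphisms act on forms by $g\cdot\eta = (g^{-1})^*\eta$.
The exterior derivative $d$, applied to the values of a form-valued cochain, commutes with $\delta$.
The inhomogeneous cochain that corresponds to $\alpha$ in the conventions of \cite{Mar24} is
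\[
  (h_1,\dots,h_p) \mapsto (h_1\cdots h_p)^*\alpha(1,h_1,h_1h_2,\dots,h_1\cdots h_p),
\]
and this correspondence respects $\delta$ and $d$.

\subsection{The Euler class}\label{subsec:euler}
The Euler class of an oriented sphere bundle is the primary obstruction to a section (see \cite[Part III]{Ste51} or \cite[Chapter 11]{Fri17}).
We spell this out for the universal bundle $EQ^\delta \times_Q S \to BQ^\delta$.
Here $EQ^\delta$ has one $p$-simplex for each element of $Q^{p+1}$, and $S$ has the boundary orientation.

A section over the $(n-1)$-skeleton is a family of singular simplices
\[
  s(q_0,\dots,q_p)\colon \Delta^p \to S \qquad (0 \leq p \leq n-1,\ q_i \in Q)
\]
such that $s(qq_0,\dots,qq_p) = q\circ s(q_0,\dots,q_p)$ and the $i$-th face of $s(q_0,\dots,q_p)$ is $s(q_0,\dots,\widehat{q_i},\dots,q_p)$.
We fix a point $x \in S$ and a section whose simplices are smooth and satisfy
\begin{equation}\label{eq:constant}
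  s(1,\dots,1) \equiv x.
\end{equation}
Such a section is built by the usual induction on $p$, starting from $s(q) = q(x)$.
The faces prescribed for $s(1,q_1,\dots,q_p)$ have dimension less than $n-1$, so they lie in the complement of a point of $S$, which is a copy of $\RR^{n-1}$.
A continuous map $\partial\Delta^p \to \RR^{n-1}$ that is smooth on each face extends smoothly to $\Delta^p$ (see \cite[Chapter 18]{Lee13}).
We choose such an extension, the constant one if every $q_i$ is $1$, and define the other $p$-simplices by equivariance.

The obstruction cocycle $\varepsilon \in \CCC^n(Q)$ is the degree of the section on the boundary of an $n$-simplex:
\begin{equation}\label{eq:euler}
  \Bigl[\,\sum_{i=0}^n (-1)^i s(q_0,\dots,\widehat{q_i},\dots,q_n)\Bigr] = \varepsilon(q_0,\dots,q_n)\,[S] \in \HHH_{n-1}(S;\ZZ).
\end{equation}
Thus $e = [\varepsilon]$.

\section{A cocycle in $\CCC^{n-1}(K)$}\label{sec:cocycle}

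In this section we recall the definition of $c(M)$ from \cite[Section 3]{Mar24}.
Poincar\'e--Lefschetz duality and the hypothesis on $M$ give
\begin{equation}\label{eq:acyclic}
  \HHH^l(M) \cong \HHH^{n-l}(M,\partial M)^* = 0 \qquad (0 < l \leq n).
\end{equation}

\begin{definition}
  Let $\Gamma$ be $K$ or $G$.
  A \emph{zig-zag for $\Gamma$} is a sequence of cochains $\phi_p \in \CCC^p(\Gamma;\Omega^{n-1-p}(M))$, $0 \leq p \leq n-1$, such that $d\phi_0 = \omega$ and
  \begin{equation}\label{eq:zigzag}
    \delta\phi_{p-1} + (-1)^p d\phi_p = 0 \qquad (1 \leq p \leq n-1).
  \end{equation}
  A zig-zag for $K$ is \emph{relative} if, for each $p \geq 1$, the values of $\phi_p$ pull back to zero on $S$.
\end{definition}

As soon as $\phi_0,\dots,\phi_{p-1}$ satisfy their equations, the values of $\delta\phi_{p-1}$ are closed forms.
Indeed, $d\delta\phi_{p-1}$ equals $\delta\omega = 0$ if $p = 1$, and $\pm\delta\delta\phi_{p-2} = 0$ if $p \geq 2$.
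In particular, since $M$ is connected, the values of $\delta\phi_{n-1}$ are constant functions.
We regard $\delta\phi_{n-1}$ as an element of $\CCC^n(\Gamma)$.

Since $\Gamma$ preserves $\omega$, integrating the functions $\phi_{n-1}(g_0,\dots,g_{n-1})$ against $\omega$ gives a cochain $\int_M \phi_{n-1}\,\omega \in \CCC^{n-1}(\Gamma)$, and
\begin{equation}\label{eq:interior}
  \delta\int_M \phi_{n-1}\,\omega = \vol(M)\cdot\delta\phi_{n-1}.
\end{equation}

Relative zig-zags for $K$ exist.
The form $\omega$ has a primitive by \eqref{eq:acyclic}, which defines $\phi_0$.
The values of $\delta\phi_0$ pull back to zero on $S$ because $K$ fixes $S$ pointwise, and the vanishing of $\HHH^{n-p}(M,\partial M)$ then provides $\phi_p$ for $p = 1,\dots,n-1$ in turn.
For a relative zig-zag the constants $\delta\phi_{n-1}$ vanish on $S$, so they are zero.
Hence \eqref{eq:interior} allows us to define
\[
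  c(M) = \Bigl[\int_M \phi_{n-1}\,\omega\Bigr] \in \HHH^{n-1}(BK^\delta).
\]
(Our $\phi_p$ is denoted by $\phi^{(n-1-p)}$ in \cite{Mar24}.)
The class is independent of the relative zig-zag, but we do not need this fact, since the proof below applies to every choice.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:extend}
  Every zig-zag for $K$ extends to a zig-zag for $G$.
\end{lemma}

\begin{proof}
  Extend $\phi_0$ by $\phi_0(g) = g\cdot\phi_0(1)$.
  Let $1 \leq p \leq n-1$, and suppose that $\phi_0,\dots,\phi_{p-1}$ have been extended.
  The $(n-p)$-form $(-1)^{p+1}\delta\phi_{p-1}(1,g_1,\dots,g_p)$ is closed, hence exact by \eqref{eq:acyclic}.
  If all the $g_i$ lie in $K$, the given $\phi_p(1,g_1,\dots,g_p)$ is a primitive of it.
  Otherwise, let $\phi_p(1,g_1,\dots,g_p)$ be any primitive.
\end{proof}

Fix a relative zig-zag for $K$, and let $(\phi_p)$ be any extension of it to $G$.
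We abbreviate $s(r(g_0),\dots,r(g_p))$ to $s(g_0,\dots,g_p)$, and set
\[
  b_p(g_0,\dots,g_{n-1}) = \int_{s(g_p,\dots,g_{n-1})} \phi_p(g_0,\dots,g_p), \qquad b = \sum_{p=0}^{n-1} b_p.
\]
Since $s$ and $\phi_p$ are equivariant, these are elements of $\CCC^{n-1}(G)$.

\begin{lemma}\label{lem:stokes}
  We have $\delta b = \delta\phi_{n-1} + \vol(M)\cdot r^*\varepsilon$.
\end{lemma}

\begin{proof}
  Fix $(g_0,\dots,g_n) \in G^{n+1}$, and for $0 \leq p \leq n-1$ put
  \[
    a_p = \int_{s(g_{p+1},\dots,g_n)} \delta\phi_p(g_0,\dots,g_{p+1}), \qquad
    z_p = \sum_{i=p}^n (-1)^{i} s(g_p,\dots,\widehat{g_i},\dots,g_n).
  \]
  Then the Leibniz rule
  \begin{equation}\label{eq:leibniz}
    \delta b_p(g_0,\dots,g_n) = a_p + \int_{z_p}\phi_p(g_0,\dots,g_p)
  \end{equation}
  holds.
  Indeed, the terms of $\delta b_p$ with $i \leq p$ are those of $a_p$ except the last, the terms with $i > p$ are those of the integral over $z_p$ except the first, and the two omitted terms cancel.

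  For $p \geq 1$ we have $z_p = (-1)^p\,\partial s(g_p,\dots,g_n)$.
  By Stokes' formula and \eqref{eq:zigzag}, the integral in \eqref{eq:leibniz} is therefore $-a_{p-1}$.
  For $p = 0$ the cycle $z_0$ is the one in \eqref{eq:euler}.
  Since $\int_S \phi_0(g_0) = \int_M \omega$, the integral in \eqref{eq:leibniz} is then $\vol(M)\cdot r^*\varepsilon(g_0,\dots,g_n)$.

  The sum of \eqref{eq:leibniz} over $p$ thus telescopes to $a_{n-1} + \vol(M)\cdot r^*\varepsilon(g_0,\dots,g_n)$.
  Finally, $a_{n-1}$ is the value of the constant function $\delta\phi_{n-1}(g_0,\dots,g_n)$ at the point $s(g_n)$.
\end{proof}

\begin{theorem}[transgression formula]\label{thm:formula}
  The cochain
  \[
    u = \int_M \phi_{n-1}\,\omega - \vol(M)\cdot b \in \CCC^{n-1}(G)
  \]
  satisfies $[j^*u] = c(M)$ and $\delta u = -\vol(M)^2\cdot r^*\varepsilon$.
\end{theorem}

\begin{proof}
  The second equality follows from \eqref{eq:interior} and Lemma \ref{lem:stokes}, because the terms $\delta\phi_{n-1}$ cancel.

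  For the first, let $g_0,\dots,g_{n-1} \in K$.
  By \eqref{eq:constant}, each $s(g_p,\dots,g_{n-1})$ is the constant simplex at $x$.
  For $p < n-1$ this simplex has positive dimension, so $b_p(g_0,\dots,g_{n-1}) = 0$.
  The remaining term is the value of $\phi_{n-1}(g_0,\dots,g_{n-1})$ at $x \in S$, which is zero because the zig-zag for $K$ is relative.
  Hence $j^*b = 0$, and $j^*u$ is the cocycle defining $c(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Take $u$ as in Theorem \ref{thm:formula} and $v = -\vol(M)^2\cdot\varepsilon$, and recall that $[\varepsilon] = e$.
\end{proof}

\begin{remark}
  In \cite[Section 5]{Mar24} the Euler class is described as $-[\delta\psi_{n-1}]$, where the cochains $\psi_p \in \CCC^p(Q;\Omega^{n-1-p}(S))$ satisfy \eqref{eq:zigzag} and $\int_S\psi_0 = 1$.
  The proof of Lemma \ref{lem:stokes}, applied to $(\psi_p)$, shows that $\delta\psi_{n-1} + \varepsilon$ is a coboundary.
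  So that description agrees with ours, including the sign.
\end{remark}

\begin{remark}
  We used neither the surjectivity of $r$ nor the connectedness of $K$.
  In particular, Theorem \ref{thm:formula} remains true when $K$ is replaced by the whole kernel of $r$.
\end{remark}

\begin{thebibliography}{McD83}

\bibitem[Bor55]{Bor55}
Armand Borel, \emph{Topology of Lie groups and characteristic classes}, Bull. Amer. Math. Soc. \textbf{61} (1955), 397--432.

\bibitem[Bow11]{Bow11}
Jonathan Bowden, \emph{Flat structures on surface bundles}, Algebr. Geom. Topol. \textbf{11} (2011), no.~4, 2207--2235.

\bibitem[Fri17]{Fri17}
Roberto Frigerio, \emph{Bounded cohomology of discrete groups}, Mathematical Surveys and Monographs, vol.~227, American Mathematical Society, 2017.

\bibitem[HM94]{HM94}
Steven Hurder and Yoshihiko Mitsumatsu, \emph{Transverse Euler classes of foliations on non-atomic foliation cycles}, Contemp. Math. \textbf{161} (1994), 29--39.

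\bibitem[Lee13]{Lee13}
John~M. Lee, \emph{Introduction to smooth manifolds}, second ed., Graduate Texts in Mathematics, vol.~218, Springer, 2013.

\bibitem[LM06]{LM06}
Mark Losik and Peter~W. Michor, \emph{Cohomology for a group of diffeomorphisms of a manifold preserving an exact form}, 2006, arXiv:math/0602489.

\bibitem[Mar20]{Mar20}
Shuhei Maruyama, \emph{Group cocycles on the volume-preserving diffeomorphism group}, 2020, arXiv:2012.03701.

\bibitem[Mar24]{Mar24}
Shuhei Maruyama, \emph{McDuff's secondary class and the Euler class of foliated sphere bundles}, 2024, arXiv:2406.00896.

\bibitem[McD83]{McD83}
Dusa McDuff, \emph{Some canonical cohomology classes on groups of volume preserving diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{275} (1983), no.~1, 345--356.

\bibitem[Mit92]{Mit92}
Yoshihiko Mitsumatsu, \emph{On the self-intersections of foliation cycles}, Trans. Amer. Math. Soc. \textbf{334} (1992), no.~2, 851--860.

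\bibitem[Mor16]{Mor16}
Hitoshi Moriyoshi, \emph{The Calabi invariant and central extensions of diffeomorphism groups}, Geometry and topology of manifolds, Springer Proc. Math. Stat., vol.~154, Springer, 2016, pp.~283--297.

\bibitem[Ste51]{Ste51}
Norman Steenrod, \emph{The topology of fibre bundles}, Princeton Mathematical Series, vol.~14, Princeton University Press, 1951.

\bibitem[Tsu00]{Tsu00}
Takashi Tsuboi, \emph{The Calabi invariant and the Euler class}, Trans. Amer. Math. Soc. \textbf{352} (2000), no.~2, 515--524.

\bibitem[Wei52]{Wei52}
Andr\'e Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952), 119--145.

\end{thebibliography}

\end{document}
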